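\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Flat homology classes from ternary quadratic forms]{A short construction of flat homology classes in manifolds covered by products of hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

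\begin{abstract}
We give a short proof of a theorem of Zschumme: a manifold of finite volume with universal cover $(\HH^2)^r$ has finite covers containing arbitrarily many flat totally geodesic $r$-tori with linearly independent homology classes. Once Margulis' arithmeticity theorem has been applied, the proof is an elementary computation with one ternary quadratic form. The intersections of the tori are located by the Cauchy--Schwarz inequality, and their signs agree because $-1$ is not a square modulo $4$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

Let $M$ be a quotient of $(\HH^2)^r$ by a torsion-free lattice in its isometry group. Besides products of hyperbolic surfaces, there are examples that come from quadratic forms. For instance, the integral orthogonal group of $5x^2+5y^2-z^2$ over $\Q(\sqrt2)$ acts on two hyperbolic planes, one for each real embedding of the field. Its torsion-free subgroups of finite index give manifolds commensurable with a Hilbert modular surface.

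A method of Millson \cite{Millson} and Millson and Raghunathan \cite{MR} detects the homology class of a totally geodesic submanifold of such a space. One intersects it with a submanifold of complementary dimension and looks for a finite cover in which all intersection points have the same sign. Avramidi and Nguyen-Phan \cite{ANP} did this for compact maximal flats in the locally symmetric spaces of $\mathrm{SL}_n(\Z)$. Building on their work, Zschumme \cite[Theorem 1.1]{Z} obtained the following result.

\begin{theorem}[Zschumme] \label{thm:main}
Let $r,n \geq 1$, and let $M$ be a finite-volume Riemannian manifold with universal cover $(\HH^2)^r$. Then some connected finite cover $M'$ of $M$ contains $n$ compact oriented flat totally geodesic submanifolds of dimension $r$ whose classes in $H_r(M';\Z)$ are linearly independent.
\end{theorem}

The hardest part of the proof in \cite{Z} is the control of signs. It is achieved by studying the adelic closure of a product of two centralizers with the help of Chevalley's theorem on congruence subgroups of unit groups. That proof also uses the Grunwald--Wang theorem, the density of compact flats, and a general embedding theorem for geometric cycles. For Hilbert modular varieties, Studenmund and Tshishiku \cite{ST} later gave a quantitative argument, based on an idea of Xue \cite{Xue}, that produces many independent classes from one nonzero intersection number. It does not remove the need to control signs.

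We give a proof of Theorem~\ref{thm:main} that uses no adeles and none of the four theorems just listed. We take the two flats orthogonal to the first two basis vectors of a form $ax^2+by^2-z^2$. At the explicit congruence level $8b$, both project to embedded tori. Each intersection point of these tori gives a solution of a Pell equation, and its sign is the sign of an integer that is congruent to $1$ modulo $4$ and whose absolute value is a square. Such an integer is positive. The point is that we need only the \emph{product} of the signs in the $r$ factors, and this product is the sign of a norm.

Several ingredients have earlier sources. Our two flats are the fixed sets of commuting rational reflections, so they give special cycles of the kind studied in \cite{MR} and, by means of non-abelian cohomology, by Rohlfs and Schwermer \cite{RS}. Playing a congruence for an inner product against the Cauchy--Schwarz inequality is a known way to separate hyperplanes in hyperbolic space; see Margulis and Vinberg \cite{MV} and Belolipetsky and Thomson \cite[Lemma 3.1]{BT}. As in \cite{Xue,ST}, our classes are translates of a single class under deck transformations. We prove all that we need of these ideas directly.

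Our proof begins with the same reduction as in \cite{Z}. After passing to a finite cover, we have $M=\Gamma\backslash(\HH^2)^r$ for a torsion-free lattice $\Gamma \subset \PSL_2(\R)^r$. A subgroup of finite index in $\Gamma$ is a product of irreducible lattices in complementary subproducts of $\PSL_2(\R)^r$ (see \cite[Theorem 5.22]{Raghunathan}), so we may assume that $M=M_1\times\dots\times M_s$ with irreducible factors. If $\FF_{1,l},\dots,\FF_{n,l}\subset M_l'$ are as in Theorem~\ref{thm:main} for $M_l$, then the $n$ products $\FF_{i,1}\times\dots\times\FF_{i,s}$ have independent classes in $M_1'\times\dots\times M_s'$ by the K\"unneth formula over $\Q$. Thus we may assume that $\Gamma$ is irreducible.

If $r=1$, then $M$ is an orientable hyperbolic surface with $c\geq0$ cusps. Since $\Gamma$ is infinite and residually finite, it has a finite quotient of order $D\geq4n$ in which each cusp loop has order at least $2c$. The corresponding regular cover has at most $D/2$ cusps and Euler characteristic at most $-D$, so its genus $g$ satisfies $2g-2\geq D/2\geq 2n$. It therefore contains $n$ nonseparating simple closed curves with independent classes, and these are homotopic to simple closed geodesics.

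The rest of the article treats irreducible lattices for $r\geq2$. In Section~\ref{sec:forms}, we describe them by quadratic forms. Section~\ref{sec:pell} contains two lemmas from number theory, and Section~\ref{sec:flats} contains two lemmas from hyperbolic geometry. In Section~\ref{sec:construction}, we combine them to construct the tori.

\section{Quadratic forms and arithmetic lattices} \label{sec:forms}

Let $F$ be a totally real number field of degree $d$, with ring of integers $\OO$ and norm $N=N_{F/\Q}$. We number its real embeddings and write $x^{(k)}$ for the image of a number, vector, matrix or form $x$ under the $k$th one. For a quadratic form $q$, we write $\langle\cdot,\cdot\rangle$ for the symmetric bilinear form with $\langle v,v\rangle=q(v)$.

Like \cite{Z}, we rely on Margulis' arithmeticity theorem \cite[Theorem IX.1.11]{Margulis} and the classical description of the arithmetic subgroups of $\PSL_2(\R)^r$ (see \cite[Section 3]{Borel}). Together they say the following.

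\begin{theorem}[Arithmeticity] \label{thm:arithmeticity}
Let $r\geq2$ and let $\Gamma\subset\PSL_2(\R)^r$ be an irreducible lattice. Then there are a totally real number field $F$, a nondegenerate ternary quadratic form $q$ over $F$ with $q^{(k)}$ indefinite exactly for $k=1,\dots,r$, and isomorphisms $\PSL_2(\R)\cong\SO(q^{(k)},\R)^0$ for $k\leq r$, under which $\Gamma$ is commensurable with the image of the embedding
\[
\SO(q,\OO)\hookrightarrow\prod_{k=1}^r\SO(q^{(k)},\R),
\quad
\gamma\mapsto(\gamma^{(1)},\dots,\gamma^{(r)}).
\]
\end{theorem}

\begin{remark}
This is often stated in terms of the norm one units of an order in a quaternion algebra over $F$. To translate, let $q$ be the reduced norm on the pure quaternions. Conjugation is an isogeny from the norm one group onto $\SO(q)$, and isogenies map arithmetic subgroups to arithmetic subgroups \cite[Theorem 4.1]{PR}. Rescaling $q$ or changing the basis of $F^3$ does not affect the commensurability class of $\SO(q,\OO)$.
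\end{remark}

\begin{lemma} \label{lem:normal-form}
After rescaling and a change of basis, the form in Theorem~\ref{thm:arithmeticity} is
\[
q(x,y,z)=ax^2+by^2-z^2,
\]
where $a,b\in\OO$ are not squares in $F$, and where $a^{(k)}$ and $b^{(k)}$ are positive for $k\leq r$ and negative for $k>r$.
\end{lemma}

\begin{proof}
Suppose that $q$ is anisotropic. For each $k\leq r$, the vectors in $\R^3$ whose $q^{(k)}$-orthogonal complement is a definite plane form a nonempty open set. Since $F$ is dense in $\R^d$, there is some $e_3\in F^3$ with $e_3^{(k)}$ in this set for all $k\leq r$. Rescale $q$ so that $q(e_3)=-1$, and choose an orthogonal basis $e_1,e_2,e_3$ with $a:=q(e_1)$ and $b:=q(e_2)$ in $\OO$. The signatures of the forms $q^{(k)}$ give the stated signs. Neither $a$ nor $b$ is a square because $q$ is anisotropic.

Suppose now that $q$ is isotropic, so that $r=d$. Up to scaling and change of basis, there is only one nondegenerate isotropic ternary form, namely $xy+z^2$. Choose a prime $p\equiv1\pmod4$ with $\sqrt p\notin F$. Since $p$ is a sum of two squares, $px^2+py^2-z^2$ is isotropic, and we can take $a=b=p$.
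\end{proof}

From now on, $q$ is as in Lemma~\ref{lem:normal-form}, and $e_1,e_2,e_3$ is the standard basis of $F^3$.

\section{Units and Pell's equation} \label{sec:pell}

The first lemma will make our flats compact.

\begin{lemma} \label{lem:units}
Let $\Gamma\subset\SO(q,\OO)$ be a subgroup of finite index. Then each of the stabilizers $\Gamma_{e_1}$ and $\Gamma_{e_2}$ contains a copy of $\Z^r$.
\end{lemma}

\begin{proof}
The field $E=F(\sqrt b)$ has $2r$ real and $d-r$ complex places. By Dirichlet's unit theorem for orders \cite[Theorem I.12.12]{Neukirch}, the groups $\OO[\sqrt b]^\times$ and $\OO^\times$ have ranks $d+r-1$ and $d-1$. So the kernel of $N_{E/F}\colon\OO[\sqrt b]^\times\to\OO^\times$ contains $\Z^r$. Identify $(0,y,z)$ with $z+y\sqrt b$, so that $q$ becomes $-N_{E/F}$ on $e_1^\perp$. Letting the kernel act by multiplication on $e_1^\perp$ and trivially on $e_1$ embeds it in $\SO(q,\OO)$, and a subgroup of finite index in its image lies in $\Gamma_{e_1}$. For $e_2$, use $a$ in place of $b$.
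\end{proof}

The second lemma takes the place of the adelic argument in \cite{Z}. It starts from the factorization of $y^2-1$ that is familiar from the classical theory of Pell's equation.

\begin{lemma}[Sign Lemma] \label{lem:sign}
Let $y,z\in\OO$ satisfy $by^2-z^2=b$ and $y\equiv1\pmod{8b}$. Then $y^{(1)}\cdots y^{(r)}>0$.
\end{lemma}

\begin{proof}
Write $y=1+8bc$ with $c\in\OO$, where we may assume that $c\neq0$. Put
\[
m:=\frac{y+1}{2}=1+4bc.
\]
Multiplication by $m$ on $\OO\cong\Z^d$ is the identity modulo $4$, so $N(m)\equiv1\pmod4$. In particular, $m\neq0$. The equation
\[
z^2=b(y-1)(y+1)=16b^2cm
\]
shows that $cm$ is a square in $F$. As $c$ and $m$ are coprime, $m\OO$ is the square of an ideal, and so $|N(m)|$ is the square of an integer. Since $-1$ is not a square modulo $4$, we conclude that $N(m)>0$.

Now consider the conjugates of $y^2=1+z^2/b$. For $k>r$, we get $|y^{(k)}|\leq1$, so $m^{(k)}>0$. For $k\leq r$, we get $|y^{(k)}|\geq1$, so $m^{(k)}$ has the sign of $y^{(k)}$. Hence $y^{(1)}\cdots y^{(r)}$ has the sign of $N(m)$.
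\end{proof}

\section{Spacelike vectors and flats} \label{sec:flats}

For $k\leq r$, let $H_k\subset\R^3$ be the sheet of the hyperboloid $q^{(k)}=-1$ on which the third coordinate is positive. It is a hyperbolic plane, and $\SO(q^{(k)},\R)^0$ is its group of orientation-preserving isometries. We call a basis $(u,u')$ of $T_pH_k=p^\perp$ positive if $\det(u,u',p)>0$. The isomorphisms in Theorem~\ref{thm:arithmeticity} identify $(\HH^2)^r$ with $X:=H_1\times\dots\times H_r$.

We say that $v\in F^3$ is \emph{spacelike} if $q(v)^{(k)}>0$ for all $k\leq r$. The vectors $e_1$ and $e_2$ are examples. For spacelike $v$, the set
\[
X_v:=\prod_{k=1}^r\bigl\{p\in H_k:\langle p,v^{(k)}\rangle=0\bigr\}
\]
is a product of geodesic lines, hence a totally geodesic copy of Euclidean $\R^r$ in $X$. We orient the $k$th line by rotating its normal vector $v^{(k)}$ through the angle $+\pi/2$, and we give $X_v$ and $X$ the product orientations. If $\gamma\in\SO(q,F)$ has $\gamma^{(k)}\in\SO(q^{(k)},\R)^0$ for all $k\leq r$, then $\gamma X_v=X_{\gamma v}$ as oriented submanifolds.

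\begin{lemma} \label{lem:cauchy-schwarz}
Let $v$ and $w$ be spacelike with $X_v\cap X_w\neq\emptyset$. Then
\[
\bigl(\langle v,w\rangle^{(k)}\bigr)^2\leq\bigl(q(v)q(w)\bigr)^{(k)}
\quad\text{for all } k\in\{1,\dots,d\},
\]
with equality only if $v$ and $w$ are proportional.
\end{lemma}

\begin{proof}
For $k>r$, the form $q^{(k)}$ is definite. For $k\leq r$, both $v^{(k)}$ and $w^{(k)}$ lie in the definite plane $p^\perp$ for some $p\in H_k$. In either case, the Cauchy--Schwarz inequality applies.
\end{proof}

\begin{lemma} \label{lem:local-sign}
Let $w=(0,y,z)\in F^3$ with $q(w)=b$. Then $X_{e_1}$ and $X_w$ meet transversally in one point, with sign $(-1)^{r(r-1)/2}\sgn(y^{(1)}\cdots y^{(r)})$.
\end{lemma}

\begin{proof}
We work in one factor $H_k$ and omit the superscript. We have $y^2-z^2/b=1$, so $y\neq0$, and $p=\sgn(y)\,(0,z/b,y)$ is the only point of $H_k$ orthogonal to both $e_1$ and $w$. Moreover,
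\[
\det(e_1,w,p)=\sgn(y)\,(y^2-z^2/b)=\sgn(y).
\]
So the normal vectors of the two lines form a basis of $T_pH_k$ of sign $\sgn(y)$, and the same holds for their directions. Now take the product over $k$. The factor $(-1)^{r(r-1)/2}$ comes from reordering the $2r$ direction vectors.
\end{proof}

\section{Construction of flat tori} \label{sec:construction}

Let $M$ be irreducible with $r\geq2$. By Section~\ref{sec:forms}, we may replace $M$ by a finite cover and assume that $M=\Gamma\backslash X$, where $\Gamma\subset\SO(q,\OO)$ is a torsion-free subgroup of finite index such that every $\gamma\in\Gamma$ satisfies
\[
\gamma\equiv I_3\pmod{8b}
\quad\text{and}\quad
\gamma^{(k)}\in\SO(q^{(k)},\R)^0\text{ for all }k\leq r.
\]
We keep these assumptions throughout the section. The group $\Gamma$ need not be a congruence subgroup. All our flats will be of the form $X_v$ with $v$ in one of the orbits $\Gamma e_1,\Gamma e_2\subset\OO^3$.

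\subsection{Building a configuration of vectors}

We first choose vectors with a prescribed pattern of orthogonality.

\begin{proposition} \label{prop:configuration}
For every $n\geq1$, there are $v_1,\dots,v_n\in\Gamma e_1$ and $w_1,\dots,w_n\in\Gamma e_2$ such that $\langle v_i,w_j\rangle=0$ if and only if $i=j$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:units}, there are elements $\rho\in\Gamma_{e_1}$ and $\tau\in\Gamma_{e_2}$ of infinite order. We have $\rho e_2=(0,*,z)$ with $z\neq0$, since otherwise $\rho$ would be diagonal with entries $\pm1$. For the same reason, $\tau^le_1=(*,0,z_l)$ with $z_l=0$ only for $l=0$. Put $v_i:=\tau^ie_1$ and $w_j:=\tau^j\rho e_2$. Then
\[
\langle v_i,w_j\rangle=\langle\tau^{i-j}e_1,\rho e_2\rangle=-z_{i-j}\,z,
\]
which vanishes exactly when $i=j$.
\end{proof}

\subsection{Determining the intersections}

We apply Lemma~\ref{lem:cauchy-schwarz} twice, first to vectors in the same orbit and then to one vector from each orbit.

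\begin{proposition} \label{prop:embedding}
Let $\Gamma'\subset\Gamma$ be a subgroup of finite index and let $v\in\Gamma e_1\cup\Gamma e_2$. Then $\Gamma'_v\backslash X_v$ is an oriented flat $r$-torus, and the natural map $\Gamma'_v\backslash X_v\to\Gamma'\backslash X$ is a totally geodesic embedding.
\end{proposition}

\begin{proof}
After conjugating $\Gamma'$ in $\Gamma$, we may assume that $v\in\{e_1,e_2\}$. The stabilizer $\Gamma'_v$ preserves each of the oriented lines whose product is $X_v$, so it acts on $X_v\cong\R^r$ by translations. The action is free and properly discontinuous, and $\Gamma'_v$ contains $\Z^r$ by Lemma~\ref{lem:units}. So the quotient is an oriented flat torus.

The map is thus a totally geodesic immersion of a compact manifold, and it remains to show that it is injective. Let $\gamma\in\Gamma'$ with $X_v\cap\gamma X_v\neq\emptyset$. We have $\langle v,\gamma v\rangle=t\,q(v)$, where $t$ is a diagonal entry of $\gamma$. Lemma~\ref{lem:cauchy-schwarz} gives $|t^{(k)}|\leq1$ for all $k$. So the norm of the algebraic integer $(t-1)/8$ has absolute value less than $1$, and $t=1$. Then equality holds in Lemma~\ref{lem:cauchy-schwarz}, and so $\gamma v=tv=v$, that is, $\gamma\in\Gamma'_v$.
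\end{proof}

\begin{proposition} \label{prop:intersection}
Let $v\in\Gamma e_1$ and $w\in\Gamma e_2$. Then $X_v$ and $X_w$ meet if and only if $\langle v,w\rangle=0$. In this case, they meet transversally with sign $(-1)^{r(r-1)/2}$.
\end{proposition}

\begin{proof}
After applying an element of $\Gamma$, we may assume that $v=e_1$. Write $w=(x,y,z)$. Then $q(w)=b$, $w\equiv(0,1,0)\pmod{8b}$, and $\langle v,w\rangle=ax$.

Suppose that the flats meet. Multiplying the $d$ inequalities of Lemma~\ref{lem:cauchy-schwarz} gives $N(ax)^2\leq N(ab)$. But $ax\in8ab\,\OO$, so $N(ax)$ is a multiple of the positive integer $8^dN(ab)$. Hence $ax=0$.

Conversely, suppose that $x=0$. Then $by^2-z^2=b$, so $y^{(1)}\cdots y^{(r)}>0$ by Lemma~\ref{lem:sign}. By Lemma~\ref{lem:local-sign}, the flats meet transversally with the stated sign.
\end{proof}

\subsection{Completing the proof}

In an oriented $2r$-manifold, compact or not, the intersection number is a bilinear form on $H_r(\,\cdot\,;\Z)$. On the classes of two transverse compact oriented $r$-submanifolds without boundary, it is the signed count of their intersection points. Together with the reduction in Section~\ref{sec:introduction}, the next result proves Theorem~\ref{thm:main}.

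\begin{theorem} \label{thm:main-arithmetic}
For every $n\geq1$, there is a subgroup of finite index $\Gamma'\subset\Gamma$ such that $M'=\Gamma'\backslash X$ contains embedded oriented flat totally geodesic $r$-tori $\FF_1,\dots,\FF_n$ and $\GG_1,\dots,\GG_n$ with
\[
[\FF_i]\cdot[\GG_j]\neq0\iff i=j.
\]
In particular, $[\FF_1],\dots,[\FF_n]$ are linearly independent in $H_r(M';\Z)$.
\end{theorem}

\begin{proof}
Take $v_i$ and $w_j$ from Proposition~\ref{prop:configuration}. Choose a positive integer $\ell$ that divides none of the finitely many nonzero elements $\langle v_i,w_j\rangle\in\OO$ with $i\neq j$, and put
\[
\Gamma':=\{\gamma\in\Gamma:\gamma\equiv I_3 \bmod \ell\}.
\]
By Proposition~\ref{prop:embedding}, the images $\FF_i$ of $X_{v_i}$ and $\GG_j$ of $X_{w_j}$ in $M'$ are embedded oriented flat totally geodesic tori.

Every point of $\FF_i\cap\GG_j$ lifts to a point of $X_{v_i}\cap X_{\gamma w_j}$ for some $\gamma\in\Gamma'$. By Proposition~\ref{prop:intersection}, the intersection at this point is transverse with sign $(-1)^{r(r-1)/2}$, and
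\[
0=\langle v_i,\gamma w_j\rangle\equiv\langle v_i,w_j\rangle\pmod\ell.
\]
This forces $i=j$ by the choice of $\ell$. On the other hand, $\langle v_i,w_i\rangle=0$, so $\FF_i$ does meet $\GG_i$ by the same proposition. Thus
\[
[\FF_i]\cdot[\GG_j]=(-1)^{r(r-1)/2}\,\#(\FF_i\cap\GG_j)
\]
is nonzero exactly when $i=j$. Pairing a relation $\sum_i\lambda_i[\FF_i]=0$ with $[\GG_j]$ now gives $\lambda_j=0$ for every $j$.
\end{proof}

\end{document}
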